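\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{The entanglement wedge as a random variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The refined quantum extremal surface prescription of Akers and Penington determines entropies and bulk reconstruction when the min- and max-entanglement wedges agree. We give a prescription that also applies when they differ. For any bulk state and any finite family of candidate wedges, crossing ones included, the state is approximately an orthogonal superposition of branches, each with equal min- and max-entanglement wedges. The branches are essentially unique and are found by a convex optimization in the bulk. The decomposition holds for generic areas: if each area is spread over $L$ bits, its mean square error is $O(\ln L/L)$, uniformly in the state and in all Hilbert space dimensions. In random tensor networks we prove that a boundary region and its complement can each measure the branch, and that complementary recovery then holds within it. This gives the leading order entropy, the optimal fidelity for recovering bulk probes, and a necessary and sufficient condition for their recovery, including outside the max-entanglement wedge.
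\end{abstract}

\section{Introduction}

At a moment of time symmetry, the quantum extremal surface (QES) prescription \cite{EW} assigns to a boundary region $B$ the entropy
\begin{equation}
S(B)=\min_\Gamma\left[\frac{A(\Gamma)}{4G}+S_{\rm bulk}(\Gamma)\right].
\end{equation}
Here $\Gamma$ runs over bulk regions homologous to $B$, and $A(\Gamma)$ is the area of the surface bounding $\Gamma$. The minimizer is the entanglement wedge. It is also supposed to tell us which bulk information can be reconstructed from $B$.

Akers and Penington \cite{AP} showed that both statements need a hypothesis. They used one-shot entropies to define two regions: the max-entanglement wedge (max-EW), which $B$ can certainly reconstruct, and the min-entanglement wedge (min-EW), outside which $B$ knows nothing. The usual prescription holds when these agree. When they differ, the refined prescription of \cite{AP} gives no general formula for the entropy. Nor does it say what can be reconstructed between the two wedges. Section 7.3 of \cite{AP} even exhibits a fully reconstructable region outside the max-EW, and leaves open how to identify such regions.

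The aim of this paper is to (1) associate to a bulk state a probability distribution over entanglement wedges, (2) show that the wedge is an observable shared by $B$ and its complement $\bar B$, and (3) use this to determine entropies and reconstruction in the missing regime.

The basic example of \cite{AP} suggests what to look for. Place between two competing surfaces some matter that is pure with probability $p$ and thermal with probability $1-p$. Each component has its own wedge, and the boundary entropy is the average of the two answers. It was suggested heuristically in \cite{AP} that, in general, different parts of the wavefunction can lie on different sides of the phase transition.

A general state, however, does not come with a list of components. One might try to find them by measuring the generalized modular Hamiltonian of every candidate wedge and keeping the smallest. For crossing regions these operators do not commute. Indeed, Collins has shown that overlapping marginals cannot in general even be smoothed simultaneously \cite{Collins}. So it is not obvious that the heuristic picture survives beyond simple cases.

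We will see that it does. Let $\cS_\Gamma$ be the set of bulk vectors that satisfy, with a safety margin, the one-shot conditions for min-EW and max-EW both to equal $\Gamma$. This set is convex. Given the bulk state $\psi$, define
\begin{equation}\label{eq:prescription}
x_\Gamma=\text{the point of }\cS_\Gamma\text{ nearest to }\psi,\qquad
p_\Gamma=\frac{\|x_\Gamma\|^2}{\sum_{\Gamma'}\|x_{\Gamma'}\|^2}.
\end{equation}
Our central result, Theorem \ref{thm:bulk}, is that these \emph{branches} are nearly orthogonal and that, for generic areas,
\begin{equation}\label{eq:intro-sum}
\psi\approx\sum_\Gamma x_\Gamma .
\end{equation}
Some genericity is needed, since at an exact phase transition no surface wins. But very little is needed. Fluctuations of the areas by $O(\sqrt G)$ already suffice.

Theorem \ref{thm:boundary} then shows that, in a random tensor network and up to isometries on $B$ and on $\bar B$, the boundary state is
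\begin{equation}\label{eq:intro-boundary}
\sum_\Gamma\ket{\Gamma}_B\ket{\Gamma}_{\bar B}\,\ket{x_\Gamma}\,\ket{{\rm MAX}_\Gamma}.
\end{equation}
In the branch $\Gamma$, region $B$ holds the bulk fields in $\Gamma$, region $\bar B$ holds the others, and they share a maximally entangled state of entropy $A(\Gamma)/4G$. The same isometries work for a whole code space of excitations. It follows that
\begin{equation}\label{eq:intro-results}
S(B)\approx\sum_\Gamma p_\Gamma\left[\frac{A(\Gamma)}{4G}+S_{\rm bulk}(\Gamma)_{\psi^\Gamma}\right],
\qquad
F_R\approx\sum_\Gamma p_\Gamma\,q^{-2|R\setminus\Gamma|}.
\end{equation}
Here $\psi^\Gamma=x_\Gamma/\|x_\Gamma\|$, and $F_R$ is the best fidelity with which $B$ can recover $q$-dimensional probes placed in a set $R$ of bulk cells. The conditions of \cite{AP} describe the special case in which one $p_\Gamma$ is close to $1$.

\subsection*{Overview of paper}

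In \textbf{Section \ref{sec:branches}}, we define the sets $\cS_\Gamma$ and state the decomposition theorem.

In \textbf{Section \ref{sec:proof}}, we prove it. The argument uses only bulk data.

In \textbf{Section \ref{sec:EWR}}, we derive \eqref{eq:intro-boundary} and \eqref{eq:intro-results} in random tensor networks, with explicit errors.

In \textbf{Section \ref{sec:examples}}, we work out examples, show that the error estimate has the right order, and establish two properties of the random wedge.

In \textbf{Section \ref{sec:discussion}}, we discuss the scope of the results. Three technical lemmas are proved in the appendices.

\subsection*{Related work}

The refined conditions were rederived in \cite{Wang} and given a conjectural covariant form in \cite{ALPW}. In \cite{AP2} it was shown that complementary state-specific reconstruction implies one-shot minimality of the wedge. These works characterize states that have a single wedge, or bound the reconstructable region from inside and outside.

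The closest rigorous work that we know on the intermediate regime is \cite{CLPWW}. It finds the boundary spectrum of a random tensor network with a general background state when there is a unique one-shot minimal cut. It also treats two non-intersecting minimal cuts under regularity assumptions on their spectra. We allow any number of competing cuts, assume nothing about the state, and determine the encoding as well as the spectrum.

When the competition is caused by fluctuations of two areas, the branches are known in advance, since they are eigenspaces of commuting area operators \cite{MWW,DW,PR}. Superpositions of given semiclassical states were studied in \cite{ADS}. Breakdowns of reconstruction near a transition were found in particular models in \cite{KFR}, and \cite{KRR} discusses an intermediate success probability for the Petz map. The new point here is that suitable branches \emph{exist} for an arbitrary bulk state. The form \eqref{eq:intro-boundary} is that of Harlow's codes with a nontrivial center \cite{Harlow}, where the center now records the choice of wedge.

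Our proofs borrow several ideas. Lemma \ref{lem:LKH} is a form of an inequality of Lin, Kim and Hsieh \cite{LKH}. The use of generic weights is modeled on the isolation lemma of Mulmuley, Vazirani and Vazirani \cite{MVV}. Sums of Schatten norms over bipartitions are familiar from noncommutative Khintchine inequalities \cite{HP}. Expanding in centered terms, so that each can be smoothed separately, follows Colomer and Winter \cite{CW}.

\section{Sharp wedges and branches}\label{sec:branches}

\subsection*{Setup}

Cut the bulk slice along all the candidate surfaces. This leaves a region $b$ that belongs to every candidate wedge, a region $\bar b$ that belongs to none, and a set $V$ of $n\ge1$ cells. The bulk state is a unit vector
\begin{equation}
\psi\in\cH=\cH_b\otimes\cH_{\bar b}\otimes\bigotimes_{v\in V}\cH_v ,
\end{equation}
with all factors finite-dimensional. A mixed state is purified by a reference included in $\bar b$. For any vector $u$, normalized or not, $u_Y$ denotes the marginal of $\ket u\bra u$ on a subsystem $Y$. Inverse and imaginary powers of marginals are taken on their supports.

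The geometry is a graph with nodes $V\cup\{B,\bar B\}$ and edge set $E$. An edge $e$ is a wall of area $A_e\geq 0$, and we put $D_e=e^{A_e/4G}$. We assume that each cell is joined by a path to $B$ or to $\bar B$. A candidate wedge is a subset $\Gamma\subseteq V$, with complement $\bar\Gamma=V\setminus\Gamma$. Its surface $\partial\Gamma$ consists of the edges with exactly one end in $\Gamma\cup\{B\}$, and
\begin{equation}
D(\Gamma)=\prod_{e\in\partial\Gamma}D_e=e^{A(\Gamma)/4G}.
\end{equation}
By the path assumption, distinct wedges have distinct surfaces. Area is submodular:
\begin{equation}\label{eq:submod}
D(\Gamma)D(\Gamma')\ge D(\Gamma\cap\Gamma')D(\Gamma\cup\Gamma').
\end{equation}
Two distinct wedges are \emph{nested} if one contains the other, and \emph{crossing} otherwise.

\subsection*{The one-shot conditions}

For disjoint subsystems $M$ and $Y$, define
\begin{equation}
\|u\|_{M|Y}^2=\min\{\tr\sigma_Y:\ u_{MY}\le 1_M\otimes\sigma_Y\}.
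\end{equation}
For a unit vector this is $e^{-H_{\min}(M|Y)}$. The constraint is equivalent to
\begin{equation}\label{eq:factor}
u=\sigma_Y^{1/2}w\quad\text{for some vector $w$ with }w_{MY}\le1 .
\end{equation}
Note that $w_{MY}\le1$ holds exactly when the complementary marginal of $w$ is at most $1$. The sublevel sets of $\|\cdot\|_{M|Y}$ are compact. They are also convex, because $u\mapsto\ket u\bra u$ is operator convex.

To compare $\Gamma$ with a nested competitor $\Lambda$, let $M$ be the set of cells between them, and let $Y$ be the side of $\partial\Gamma$ that does not contain $M$:
\begin{equation}
(M,Y)=\begin{cases}(\Lambda\setminus\Gamma,\ b\Gamma),&\Lambda\supsetneq\Gamma,\\
(\Gamma\setminus\Lambda,\ \bar b\bar\Gamma),&\Lambda\subsetneq\Gamma.\end{cases}
\end{equation}
Then set
\begin{equation}
N_{\Gamma,\Lambda}(u)=\sqrt{D(\Gamma)/D(\Lambda)}\;\|u\|_{M|Y}.
\end{equation}
For unit $u$, the inequality $N_{\Gamma,\Lambda}(u)<1$ reads
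\begin{align}
H_{\min}(\Lambda\setminus\Gamma\,|\,b\Gamma)&>\frac{A(\Gamma)-A(\Lambda)}{4G}&&(\Lambda\supsetneq\Gamma),\\
H_{\max}(\Gamma\setminus\Lambda\,|\,b\Lambda)&<\frac{A(\Lambda)-A(\Gamma)}{4G}&&(\Lambda\subsetneq\Gamma),
\end{align}
where the second line uses the duality of min- and max-entropies \cite{KRS}. Before smoothing, these are the conditions that define the min-EW and the max-EW in \cite{AP}.

Fix a precision $0<\eta\le2^{-n}$. We say that $x$ has \emph{sharp wedge} $\Gamma$, and write $x\in\cS_\Gamma$, if for every $\Lambda$ nested with $\Gamma$ there is a vector $u$ with
\begin{equation}\label{eq:sharp}
\|x-u\|\le\eta,\qquad N_{\Gamma,\Lambda}(u)\le\eta .
\end{equation}
Thus $x/\|x\|$ satisfies both families of conditions, with smoothing $\eta/\|x\|$ in the vector norm and with an entropy margin of about $2\ln(\|x\|/\eta)$. As in \cite{AP}, each condition is smoothed separately.

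\subsection*{The prescription}

The set $\cS_\Gamma$ is compact and convex, and contains a ball around $0$. The nearest point $x_\Gamma$ in \eqref{eq:prescription} is therefore unique and nonzero. Finding it is a semidefinite program. The usual inequality for projection onto a convex set,
\begin{equation}\label{eq:projection}
\re\langle\psi-x_\Gamma,z-x_\Gamma\rangle\le0\qquad(z\in\cS_\Gamma),
\end{equation}
gives at $z=0$ that $\|x_\Gamma\|^2\le\re\langle\psi,x_\Gamma\rangle$. In particular $\|x_\Gamma\|\le1$. The part of the state left without a wedge is measured by the \emph{deficit}
\begin{equation}
\Delta=\Big\|\psi-\sum_\Gamma x_\Gamma\Big\| .
\end{equation}

\begin{theorem}\label{thm:bulk}
Let $\psi$ be any bulk state.
\begin{enumerate}
\item[(a)] For all areas and all $\Gamma\ne\Gamma'$, we have $|\langle x_\Gamma,x_{\Gamma'}\rangle|\le3\eta$.
\item[(b)] For all areas and any vectors $z_\Gamma\in\cS_\Gamma$ of norm at most $1$,
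\begin{equation}
\Delta^2+\sum_\Gamma\|z_\Gamma-x_\Gamma\|^2\le\Big\|\psi-\sum_\Gamma z_\Gamma\Big\|^2+6\cdot4^n\eta .
\end{equation}
\item[(c)] Let $D_e=2^{j_e}D_e^0$, where the $D^0_e\ge1$ are arbitrary. Suppose that the $j_e$ are independent nonnegative integers, each with a unimodal distribution whose probabilities are at most $1/L$. Then
\begin{equation}\label{eq:main}
\E\,\Delta^2\le\frac{2k|E|}{L}+4^{n+1}\eta,\qquad k=\Big\lceil\Big(4+\frac{n^2}2\Big)\log_2\frac1\eta\Big\rceil .
\end{equation}
\end{enumerate}
\end{theorem}

Part (b) says that the decomposition is essentially unique. Part (c) says that it exists. For example, $\eta=4^{-n}/L$ gives $\E\Delta^2=O\big(|E|\,n^2(n+\ln L)/L\big)$. No Hilbert space dimension appears.

In the semiclassical limit we hold the graph fixed and take $\eta$ to be a positive power of $G$. A spread of $O(\sqrt G)$ in each area corresponds to $L\sim G^{-1/2}$. For $\eta=G$ we then have
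\begin{equation}\label{eq:semiclassical}
\E\Delta^2=O\big(\sqrt G\,\ln(1/G)\big).
\end{equation}
By Markov's inequality, $\Delta\to0$ for all but a vanishing fraction of the fixed-area configurations in such a window.

\section{The decomposition of general bulk states}\label{sec:proof}

We first show that different wedges are orthogonal. We then construct an exact decomposition, valid for all areas, whose terms satisfy the one-shot conditions only up to a bounded loss. Finally we use the freedom in the areas to turn that loss into a margin.

\subsection{Different wedges are orthogonal}

\begin{lemma}\label{lem:orth}
If $\Gamma\not\subseteq\Gamma'$, then for all vectors $u,u'$,
\begin{equation}\label{eq:duality}
|\langle u,u'\rangle|\le N_{\Gamma,\Gamma\cap\Gamma'}(u)\,N_{\Gamma',\Gamma\cup\Gamma'}(u').
\end{equation}
Consequently, vectors of norm at most $1$ with different sharp wedges have overlap at most $3\eta$.
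\end{lemma}

\begin{proof}
Let $M=\Gamma\setminus\Gamma'$ and $Y=b\Gamma'$, and let $Z$ be the rest of the bulk. Since $Z\subseteq\bar b\bar\Gamma$, a partial trace gives $\|u\|_{M|Z}\le\|u\|_{M|\bar b\bar\Gamma}$. By \eqref{eq:submod}, the right side of \eqref{eq:duality} is therefore at least $\|u\|_{M|Z}\|u'\|_{M|Y}$. Take optimal factorizations $u=\sigma_Z^{1/2}w$ and $u'=\tau_Y^{1/2}w'$ as in \eqref{eq:factor}. They have $w_Y\le1$ and $w'_Z\le1$, so
\begin{equation}
|\langle u,u'\rangle|=|\langle\tau_Y^{1/2}w,\sigma_Z^{1/2}w'\rangle|\le\sqrt{\tr\tau\,\tr\sigma}.
\end{equation}
This proves \eqref{eq:duality}. For $x\in\cS_\Gamma$ and $x'\in\cS_{\Gamma'}$, labeled so that $\Gamma\not\subseteq\Gamma'$, replace each by the approximant in \eqref{eq:sharp}. We get $|\langle x,x'\rangle|\le\eta+(1+\eta)\eta+\eta^2\le3\eta$.
\end{proof}

This proves part (a). For part (b), define
\begin{equation}
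h(z)=1-\|\psi-z\|^2=2\re\langle\psi,z\rangle-\|z\|^2 .
\end{equation}
For any family $z_\Gamma\in\cS_\Gamma$ with norms at most $1$, the lemma bounds the cross terms and gives
\begin{equation}\label{eq:pythagoras}
\Big|\,\Big\|\psi-\sum_\Gamma z_\Gamma\Big\|^2-\Big(1-\sum_\Gamma h(z_\Gamma)\Big)\Big|\le3\cdot4^n\eta .
\end{equation}
By \eqref{eq:projection}, $h(x_\Gamma)-h(z_\Gamma)\ge\|z_\Gamma-x_\Gamma\|^2$. Summing this and applying \eqref{eq:pythagoras} to both families proves (b).

\subsection{An exact decomposition}

\begin{proposition}\label{prop:exact}
For every state and all areas, there are vectors $y_\Gamma$ with
\begin{equation}
\sum_\Gamma y_\Gamma=\psi,\qquad\sum_\Gamma\|y_\Gamma\|^2\le1+4^n\eta^2,
\end{equation}
and with the following property. For each $\Lambda$ nested with $\Gamma$, some vector $u$ satisfies
\begin{equation}\label{eq:weak}
\|y_\Gamma-u\|\le\eta,\qquad N_{\Gamma,\Lambda}(u)\le\eta^{-1-n^2/4}.
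\end{equation}
\end{proposition}

The idea is to write the state as the gradient of a partition function with one term for each surface. We need two operator estimates, both proved in Appendix \ref{app:operators}.

\begin{lemma}\label{lem:LKH}
Let $\omega$ be a vector and let $Y,M,Z$ be disjoint subsystems, not necessarily exhausting the system. Then
\begin{equation}
\big|\langle\omega_{YM}^{1/2}\,\omega,\ \omega_{MZ}^{1/2}\,\omega\rangle\big|\le\|\omega_Y^{1/2}\omega\|\,\|\omega_Z^{1/2}\omega\| .
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:filter}
Let $\omega$ be a vector on $YMZ$. Let $\alpha=\omega_Y$ and $\beta=\omega_Z$, which commute, and for $t>0$ put $P_t=t\alpha/(t\alpha+\beta)$. Then for $\kappa\ge0$,
\begin{equation}
\|P_t\,\alpha^\kappa\omega\|_{M|Y}\le\frac{\sqrt t}2\,\|\alpha^\kappa\omega\|,\qquad
\|(1-P_t)\,\alpha^{1/2}\omega\|\le\frac1{2\sqrt t}\,\|\beta^{1/2}\omega\| .
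\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:exact}]
\emph{Step 1: the variational problem.} Introduce the weights
\begin{equation}
c_\Gamma=D(\Gamma)^{-1/2}\,\eta^{|\Gamma||\bar\Gamma|},
\end{equation}
and consider the following function of an unnormalized vector $\omega\in\cH$:
\begin{equation}
\frac13\sum_\Gamma c_\Gamma\tr\omega_{b\Gamma}^{3/2}-\re\langle\psi,\omega\rangle .
\end{equation}
It is continuously differentiable and grows cubically, so it has a minimum. For a matrix $X$, the variation of $\tr(XX^\dagger)^{3/2}$ is $3\re\tr[X^\dagger(XX^\dagger)^{1/2}\delta X]$. At the minimum, therefore,
\begin{equation}
\psi=\sum_\Gamma y_\Gamma,\qquad y_\Gamma:=c_\Gamma\,\omega_{b\Gamma}^{1/2}\,\omega=c_\Gamma\,\omega_{\bar b\bar\Gamma}^{1/2}\,\omega .
\end{equation}
The two forms of $y_\Gamma$ agree by the Schmidt decomposition.

\emph{Step 2: the norms.} If $\Gamma\subsetneq\Gamma'$, then
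\begin{equation}
\langle y_\Gamma,y_{\Gamma'}\rangle=c_\Gamma c_{\Gamma'}\big\langle\omega,\big(\omega_{b\Gamma}^{1/2}\otimes\omega_{\bar b\bar\Gamma'}^{1/2}\big)\omega\big\rangle\ge0 .
\end{equation}
Suppose instead that $\Gamma$ and $\Gamma'$ cross. The function $s(\Gamma)=|\Gamma||\bar\Gamma|$ satisfies
\begin{equation}
s(\Gamma)+s(\Gamma')-s(\Gamma\cap\Gamma')-s(\Gamma\cup\Gamma')=2\,|\Gamma\setminus\Gamma'|\,|\Gamma'\setminus\Gamma|\ge2 .
\end{equation}
Together with \eqref{eq:submod}, this gives $c_\Gamma c_{\Gamma'}\le\eta^2c_{\Gamma\cap\Gamma'}c_{\Gamma\cup\Gamma'}$. Now apply Lemma \ref{lem:LKH} with $Y=b(\Gamma\cap\Gamma')$, $M=\Gamma\setminus\Gamma'$ and $Z=\bar b(\bar\Gamma\cap\bar\Gamma')$, so that $YM=b\Gamma$ and $MZ=\bar b\bar\Gamma'$. We obtain
\begin{equation}
|\langle y_\Gamma,y_{\Gamma'}\rangle|\le\eta^2\,\|y_{\Gamma\cap\Gamma'}\|\,\|y_{\Gamma\cup\Gamma'}\|\le\tfrac12\eta^2\,\Sigma,
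\qquad\Sigma:=\sum_\Lambda\|y_\Lambda\|^2 .
\end{equation}
There are fewer than $4^n$ ordered crossing pairs. Expanding $\|\psi\|^2$ thus gives $1\ge(1-\tfrac12 4^n\eta^2)\Sigma$. Since $4^n\eta^2\le1$, it follows that $\Sigma\le1+4^n\eta^2\le2$.

\emph{Step 3: the one-shot conditions.} Let $\Lambda$ be nested with $\Gamma$. Take $M$ and $Y$ as in the definition of $N_{\Gamma,\Lambda}$, and let $Z$ be the rest of the bulk. Whichever way the inclusion goes, in the notation of Lemma \ref{lem:filter} we have
\begin{equation}
y_\Gamma=c_\Gamma\alpha^{1/2}\omega,\qquad y_\Lambda=c_\Lambda\beta^{1/2}\omega .
\end{equation}
Choose $\sqrt t=c_\Gamma/(\eta c_\Lambda)$ and $u=P_ty_\Gamma$. The lemma gives
\begin{equation}
\|y_\Gamma-u\|\le\frac\eta2\|y_\Lambda\|\le\eta,\qquad
\|u\|_{M|Y}\le\frac{\sqrt t}2\|y_\Gamma\|\le\sqrt t .
\end{equation}
Hence $N_{\Gamma,\Lambda}(u)\le\eta^{s(\Gamma)-s(\Lambda)-1}$. As $0\le s\le n^2/4$, this proves \eqref{eq:weak}.
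\end{proof}

\subsection{From the exact decomposition to sharp wedges}

We now prove part (c) of Theorem \ref{thm:bulk}. Write $j=(j_e)$, with distribution $\mu=\prod_e\mu_e$, and let $y_\Gamma(j)$ be the vectors of Proposition \ref{prop:exact} at the areas $j$.

The observation we need is that $y_\Gamma(j)$ becomes sharp after a small change of areas in favor of $\Gamma$. Let $\zeta^\Gamma_e=+1$ for $e\in\partial\Gamma$ and $\zeta^\Gamma_e=-1$ otherwise. Replacing $j$ by $j-k\zeta^\Gamma$ multiplies $D(\Gamma)/D(\Lambda)$ by
\begin{equation}
2^{-k|\partial\Gamma\triangle\partial\Lambda|}\le2^{-k}\le\eta^{4+n^2/2},
\end{equation}
because distinct wedges have distinct surfaces. By \eqref{eq:weak}, $y_\Gamma(j)$ therefore lies in $\cS_\Gamma$ at the areas $j-k\zeta^\Gamma$.

Let $f_\Gamma(j)$ be the value of $h(x_\Gamma)$ at the areas $j$. It is the maximum of $h$ over $\cS_\Gamma$, so it is nonnegative. Whenever all $j_e\ge k$,
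\begin{equation}\label{eq:shifted}
\sum_\Gamma f_\Gamma(j-k\zeta^\Gamma)\ge\sum_\Gamma h(y_\Gamma(j))=2-\sum_\Gamma\|y_\Gamma(j)\|^2\ge1-4^n\eta^2 .
\end{equation}

The terms on the left are evaluated at different areas, but this hardly matters after averaging. Extend each $\mu_e$ by zero to the negative integers and put
\begin{equation}
\nu(j)=\prod_e\min\{\mu_e(j_e-k),\,\mu_e(j_e+k)\}.
\end{equation}
Then $\nu(j)\le\mu(j-k\zeta^\Gamma)$ for every $\Gamma$, and $\nu(j)=0$ unless all $j_e\ge k$. A unimodal distribution and its translate by one step have total variation distance equal to its largest probability. The $e$th factor of $\nu$ thus has total mass at least $1-2k/L$, and
\begin{equation}
1\ge\sum_j\nu(j)\ge1-\frac{2k|E|}L .
\end{equation}
Changing the summation variable separately for each $\Gamma$, and using $f_\Gamma\ge0$ and \eqref{eq:shifted}, we find
\begin{equation}
\E\sum_\Gamma f_\Gamma\ge\sum_j\nu(j)\sum_\Gamma f_\Gamma(j-k\zeta^\Gamma)\ge1-\frac{2k|E|}L-4^n\eta^2 .
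\end{equation}
Finally, \eqref{eq:pythagoras} gives $\Delta^2\le1-\sum_\Gamma f_\Gamma+3\cdot4^n\eta$. Taking the expectation proves \eqref{eq:main}. \qed

\section{Entanglement wedge reconstruction}\label{sec:EWR}

So far there has been no boundary theory. We now take the bulk-to-boundary map to be a random tensor network \cite{HNQTWY}, the model used in \cite{AP} to analyze fixed-area states. In this section the $D_e$ are fixed integers, and $\E$ is the average over tensors.

\subsection{The boundary state}

Put a maximally entangled state of rank $D_e$ on each edge, and let $\Omega$ be the product of these states. Write $\hat u=u\otimes\Omega$. Let $\cV_v$ be the product of $\cH_v$ with the half-edges at $v$. Define $\cV_B$ and $\cV_{\bar B}$ in the same way from $\cH_b$ and $\cH_{\bar b}$, and write $\cV_{B\Gamma}$, for example, for the corresponding tensor product. The vectors $g_v\in\cV_v$ have independent standard complex Gaussian entries. Set
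\begin{equation}
W_\Gamma=\bigotimes_{v\in\Gamma}\bra{g_v},\qquad Wu=W_V\hat u\in\cV_B\otimes\cV_{\bar B}.
\end{equation}
These maps are isometries on average: $\E\,W_\Gamma^\dagger W_\Gamma=1$.

The decoded state will live in the spaces
\begin{equation}
\cK_B=\cV_B\oplus\bigoplus_\Gamma\cV_{B\Gamma},\qquad
\cK_{\bar B}=\cV_{\bar B}\oplus\bigoplus_\Gamma\cV_{\bar B\bar\Gamma}.
\end{equation}
The first summand of each records a failure to decode. Let $\iota_\Gamma$ and $\bar\iota_\Gamma$ be the inclusions of the summands labeled by $\Gamma$, and let $J_\Gamma u=(\iota_\Gamma\otimes\bar\iota_\Gamma)\hat u$. Then $J_\Gamma x_\Gamma$ is the term $\Gamma$ of \eqref{eq:intro-boundary}, together with the uncut links, each of which is held by one side.

A statement about one boundary state only constrains its spectrum. To discuss reconstruction we need a code space. Let $O_1,\dots,O_\ell$ be \emph{product contractions}, meaning tensor products of one contraction for each factor of $\cH$. They are allowed to map the factors into larger ones, in which case the network is built on the larger bulk space. A \emph{code excitation} is a contraction of the form
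\begin{equation}
O=\sum_{i=1}^\ell O_i\otimes\ket{\theta_i}_Q,\qquad\sum_i\|\theta_i\|^2\le1,
\end{equation}
where $Q$ is an arbitrary reference system.

\begin{theorem}\label{thm:boundary}
There are isometries $U_B:\cV_B\to\cK_B$ and $U_{\bar B}:\cV_{\bar B}\to\cK_{\bar B}$, depending on $\psi$, the $O_i$ and the tensors, such that for every code excitation $O$,
\begin{equation}\label{eq:boundary}
\Big(\E\,\Big\|(U_B\otimes U_{\bar B})\,WO\psi-\sum_\Gamma J_\Gamma\,Ox_\Gamma\Big\|^2\Big)^{1/2}\le\epsilon,
\qquad\epsilon:=\Delta+6\cdot5^n\ell\sqrt\eta .
\end{equation}
\end{theorem}

The proof uses a decoupling theorem for pairs of wedges, derived in Appendix \ref{app:decoupling}. Let $[u]_\Gamma$ be the vector $\hat u$ regarded as a matrix from $\cV_{\bar B\bar\Gamma}^*$ to $\cV_{B\Gamma}$. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms.

\begin{lemma}\label{lem:decoupling}
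Let $x\in\cS_\Gamma$ and $x'\in\cS_{\Gamma'}$ have norm at most $1$. Then
\begin{equation}
\E\,\Big\|[x]_\Gamma^\dagger W_\Gamma^\dagger W_{\Gamma'}[x']_{\Gamma'}-\delta_{\Gamma\Gamma'}[x]_\Gamma^\dagger[x']_{\Gamma'}\Big\|_1\le\gamma:=2\cdot3^n\eta .
\end{equation}
The same holds with $B$ and $\bar B$ exchanged and each wedge replaced by its complement.
\end{lemma}

We also need Uhlmann's theorem \cite{Uhlmann}, combined with the Powers--St{\o}rmer inequality \cite{PS}, in the following form. If $X$ and $X'$ are matrices with a common domain and with target spaces $\mathcal A$ and $\mathcal A'$, there is an isometry $U:\mathcal A'\to\mathcal A'\oplus\mathcal A$ with
\begin{equation}\label{eq:uhlmann}
\|UX'-X\|_2^2\le\big\|\,|X'|-|X|\,\big\|_2^2\le\|X'^\dagger X'-X^\dagger X\|_1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
A product contraction preserves sharpness. Indeed, if $u_{MY}\le1\otimes\sigma$, then $(O_iu)_{MY}\le1\otimes O_{i,Y}\sigma O_{i,Y}^\dagger$, where $O_{i,Y}$ is the factor of $O_i$ on $Y$. So all $2^n\ell$ vectors $x_{\Gamma i}=O_ix_\Gamma$ have sharp wedges and norm at most $1$.

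Form the row of blocks $X'=(W_\Gamma[x_{\Gamma i}]_\Gamma)_{\Gamma,i}$ and the row of blocks $X=(\iota_\Gamma[x_{\Gamma i}]_\Gamma)_{\Gamma,i}$. Lemma \ref{lem:decoupling} bounds each of the $4^n\ell^2$ blocks of $X'^\dagger X'-X^\dagger X$. By \eqref{eq:uhlmann}, there is an isometry $U_B$ with
\begin{equation}\label{eq:UB}
\E\sum_{\Gamma,i}\|(U_BW_\Gamma-\iota_\Gamma)\hat x_{\Gamma i}\|^2\le4^n\ell^2\gamma .
\end{equation}
In the same way we obtain $U_{\bar B}$, satisfying \eqref{eq:UB} with $U_{\bar B}W_{\bar\Gamma}-\bar\iota_\Gamma$ in the bracket.

These isometries depend on all the tensors, so some care is needed in combining them. Apply \eqref{eq:uhlmann} once more, to a single $\Gamma$ and with the roles of the two rows reversed, and project the resulting isometry onto $\cV_B$. This gives a contraction $C_\Gamma:\cV_{B\Gamma}\to\cV_B$ that depends only on the tensors in $\Gamma$, with
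\begin{equation}\label{eq:CG}
\E\sum_i\|(C_\Gamma-W_\Gamma)\hat x_{\Gamma i}\|^2\le\ell^2\gamma .
\end{equation}
For $\hat x=\hat x_{\Gamma i}$, consider the chain of approximations
\begin{equation}
\begin{split}
(U_BW_\Gamma\otimes U_{\bar B}W_{\bar\Gamma})\hat x
&\approx(U_BC_\Gamma\otimes U_{\bar B}W_{\bar\Gamma})\hat x
\approx(U_BC_\Gamma\otimes\bar\iota_\Gamma)\hat x\\
&\approx(U_BW_\Gamma\otimes\bar\iota_\Gamma)\hat x
\approx(\iota_\Gamma\otimes\bar\iota_\Gamma)\hat x .
\end{split}
\end{equation}
In the norm $(\E\sum_{\Gamma,i}\|\cdot\|^2)^{1/2}$, each step costs at most $2^n\ell\sqrt\gamma$. For the first step, drop the isometries, average over the tensors in $\bar\Gamma$, which are independent of $C_\Gamma-W_\Gamma$, and use \eqref{eq:CG}. The second uses the bound for $U_{\bar B}$ and the fact that $U_BC_\Gamma$ is a contraction. The third and fourth are \eqref{eq:CG} and \eqref{eq:UB}.

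Now tensor with $\theta_i$ and sum over $\Gamma$ and $i$. Cauchy--Schwarz costs a factor $2^{n/2}$, for a total of
\begin{equation}
4\cdot2^{3n/2}\ell\sqrt\gamma=4\sqrt2\cdot24^{n/2}\,\ell\sqrt\eta\le6\cdot5^n\ell\sqrt\eta .
\end{equation}
The remainder $r=\psi-\sum_\Gamma x_\Gamma$ contributes at most $\Delta$, since $\E\|WOr\|^2=\|Or\|^2\le\Delta^2$.
\end{proof}

For the applications, assume $\epsilon\le1/2$ and take $O$ to be an isometry. Then $\E\|WO\psi\|^2=1$, so the vector $\Xi=\sum_\Gamma J_\Gamma Ox_\Gamma$ has norm within $\epsilon$ of $1$. The trace distance between the normalizations of two vectors $u$ and $\Xi$ is at most $\|u-\Xi\|/\|\Xi\|$. Hence \emph{the normalized, decoded boundary state is within mean trace distance $2\epsilon$ of $\Xi/\|\Xi\|$.} Measuring the summand of $\cK_B$ or of $\cK_{\bar B}$ in the latter state gives the same outcome $\Gamma$, with probability $p_\Gamma$.

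\subsection{The entropy}

Take $\ell=1$ and $O=1$. The marginal of $\Xi/\|\Xi\|$ on $\cK_B$ is $\bigoplus_\Gamma p_\Gamma(\hat\psi^\Gamma)_{B\Gamma}$. Two states in dimension $d$ at trace distance $T$ have entropies that differ by at most $T\ln d+\ln2$ \cite{Audenaert}. Therefore
\begin{equation}\label{eq:entropy}
\E\,\Big|S(B)-\sum_\Gamma p_\Gamma\Big[\frac{A(\Gamma)}{4G}+S(b\Gamma)_{\psi^\Gamma}-\ln p_\Gamma\Big]\Big|\le2\epsilon\ln\dim\cK_B+\ln2 .
\end{equation}
If the graph is fixed and all dimensions are $e^{O(1/G)}$, the right side is $o(1/G)$ whenever $\epsilon\to0$. By \eqref{eq:semiclassical}, this is the case for generic areas, whatever the bulk state. At leading order, one applies the QES prescription to each branch and averages.

\subsection{What can be reconstructed}

Add a probe of dimension $q\ge2$ to every cell. To do this, let $O_i$ append the $i$th product basis state of the probes, so that $\ell=q^n$. Every pure state $\theta$ of the probes and a reference $Q$ defines a code excitation. The marginal of $\Xi/\|\Xi\|$ on $\cK_BQ$ is
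\begin{equation}\label{eq:erasure}
\bigoplus_\Gamma p_\Gamma\,(\hat\psi^\Gamma)_{B\Gamma}\otimes\theta_{\Gamma Q}.
\end{equation}
So the map from the probes to $B$ is an \emph{erasure channel}. With probability $p_\Gamma$, it delivers exactly the probes in $\Gamma$, and announces which ones they are. The other probes go to $\bar B$.

This determines the best possible decoder. Let the probes in $R\subseteq V$ be maximally entangled with $Q$, and let the other probes be in fixed pure states. Define $F_R$ as the largest overlap with that maximally entangled state that can be obtained by applying a channel to $B$. In the block $\Gamma$ of \eqref{eq:erasure}, the probes in $R\cap\Gamma$ are available intact. The references of those in $R\setminus\Gamma$ are maximally mixed and uncorrelated with everything else in the block. The best overlap in that block is therefore exactly $q^{-2|R\setminus\Gamma|}$. The optimal fidelity is unchanged by an isometry on $B$ and is $1$-Lipschitz in trace distance, so
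\begin{equation}\label{eq:fidelity}
\E\,\Big|F_R-\sum_\Gamma p_\Gamma\,q^{-2|R\setminus\Gamma|}\Big|\le2\epsilon .
\end{equation}
Write $P(R)=\sum_{\Gamma\supseteq R}p_\Gamma$. Then
\begin{equation}
(1-q^{-2})\big(1-P(R)\big)-2\epsilon\le1-\E F_R\le1-P(R)+2\epsilon .
\end{equation}
\emph{Probes in $R$ can be recovered from $B$ if and only if $R$ lies in the wedge with probability close to one.}

The same condition suffices to reconstruct product unitaries acting on the original matter, however large its Hilbert space. This is the kind of state-specific task considered in \cite{AP2}. Let $O=\bigotimes_{v\in R}O_v$, and apply Theorem \ref{thm:boundary} to the list $\{1,O\}$. Let $\tilde O$ be the unitary on $\cK_B$ that acts as $\bigotimes_{v\in R\cap\Gamma}O_v$ on the summand $\Gamma$ and trivially on the failure summand. Then $\tilde OJ_\Gamma x_\Gamma=J_\Gamma Ox_\Gamma$ whenever $R\subseteq\Gamma$. The remaining branches have total squared norm at most $(1+\epsilon)^2(1-P(R))$. Hence the contraction $O_B=U_B^\dagger\tilde OU_B$ satisfies
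\begin{equation}
\big(\E\|O_BW\psi-WO\psi\|^2\big)^{1/2}\le2\epsilon+3\sqrt{1-P(R)} .
\end{equation}

\section{Examples and properties}\label{sec:examples}

\subsection*{Example 1: Two surfaces}

Take a single cell $b'$. As in \cite{AP}, the wedge that includes it has area $A_1$ and the wedge that excludes it has area $A_2$. The generalized modular Hamiltonians
\begin{equation}
K_1=\frac{A_1}{4G}-\ln\psi_{\bar b},\qquad K_2=\frac{A_2}{4G}-\ln\psi_b
\end{equation}
commute, so $\psi$ defines a joint distribution for them. Let $\tau$ be the probability that $|K_1-K_2|<3\ln(1/\eta)$. With $\varphi(a)=4\eta^2e^a/(1+4\eta^2e^a)$, put
\begin{equation}
z_\emptyset=\varphi(K_1-K_2)\,\psi,\qquad z_{b'}=\varphi(K_2-K_1)\,\psi .
\end{equation}
These vectors are sharp, by Lemma \ref{lem:filter} with $\kappa=0$. The function $1-\varphi(a)-\varphi(-a)$ lies in $[0,1]$, and is at most $\eta/4$ for $|a|\ge3\ln(1/\eta)$. Theorem \ref{thm:bulk}(b) now gives
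\begin{equation}
\Delta^2\le\tau+25\eta,\qquad p_{b'}=\Pr[K_1<K_2]+O\big(\sqrt{\tau+\eta}\,\big).
\end{equation}
This holds for arbitrary entanglement among $b$, $b'$ and $\bar b$.

For the mixture in the introduction, with a flat thermal spectrum and well inside the middle regime, $\tau=0$ and $p_{b'}\approx p$. Equation \eqref{eq:entropy} reproduces the entropy $pA_1/4G+(1-p)A_2/4G$ found in \cite{AP}. Equation \eqref{eq:fidelity} adds that a probe in $b'$ is recovered with optimal fidelity $p+(1-p)/q^2$.

\subsection*{Example 2: Reconstruction outside the max-EW}

The state in Section 7.3 of \cite{AP} mixes two compressible states on a chain of cells, whose wedges are $b_1b_2b_3$ and $b_1b_2$. Its max-EW is only $b_1$. By Theorem \ref{thm:bulk}(b), the two terms of its flagged purification are the branches, up to small errors. Both contain $b_2$, so $P(b_2)\approx1$, and $b_2$ is recoverable. In general, the region from which probes can be fully recovered is the intersection of the wedges that occur with non-negligible probability.

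\subsection*{Example 3: A tie}

Take two surfaces and no matter, so that $\cH=\mathbb C$. Each $\cS_\Gamma$ is a disk of radius $\eta+\eta\sqrt{D(\Lambda)/D(\Gamma)}$. If $\eta\le1/16$ and $\eta\le D_1/D_2\le1/\eta$, both radii are at most $5/16$, and $\Delta\ge3/8$. So a bound on $\Delta$ cannot hold for all areas.

Now let $D_1^0=D_2^0$, and let $j_1,j_2$ be uniform on $\{0,\dots,L-1\}$ with $L\ge\log_2(1/\eta)$. The condition above holds with probability at least $\log_2(1/\eta)/L$, so
\begin{equation}
\E\Delta^2\ge\frac9{64}\,\frac{\log_2(1/\eta)}L .
\end{equation}
The dependence of the first term of \eqref{eq:main} on $L$ and $\eta$ is therefore optimal.

\subsection*{Property 1: max-EW $\subseteq\Gamma\subseteq$ min-EW}

Suppose that $\Gamma_0$ satisfies the max-EW conditions for $\psi$ with smoothing $\varepsilon\le1$. That is, for every $\Lambda\subsetneq\Gamma_0$ there is a $u$ with $\|\psi-u\|\le\varepsilon$ and $N_{\Gamma_0,\Lambda}(u)\le1$. If $\Gamma\not\supseteq\Gamma_0$, then \eqref{eq:duality} and \eqref{eq:sharp} give
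\begin{equation}
\|x_\Gamma\|^2\le|\langle\psi,x_\Gamma\rangle|\le\varepsilon\|x_\Gamma\|+3\eta,
\qquad\text{so}\qquad\|x_\Gamma\|^2\le\varepsilon^2+6\eta .
\end{equation}
Every branch of appreciable weight thus contains the max-EW. Exchanging $B$ and $\bar B$ shows that every such branch is contained in the min-EW. When the two agree, a single branch remains and we return to the prescription of \cite{AP}.

\subsection*{Property 2: nesting}

Let $B\subset B'$. We model this by a third boundary node, which is merged with $\bar B$ in one calculation and with $B$ in the other. Denote the branches for $B'$ by $x'_{\Gamma'}$, and their deficit by $\Delta'$. Submodularity holds for arbitrary sets of nodes, so the proof of Lemma \ref{lem:orth} applies with $b$ enlarged in the definition of $Y$. It gives $|\langle x_\Gamma,x'_{\Gamma'}\rangle|\le3\eta$ unless $\Gamma\subseteq\Gamma'$.

Let $\mathcal U$ be any family of wedges closed under enlargement. Put $a=\sum_{\Gamma\in\mathcal U}x_\Gamma$ and $a'=\sum_{\Gamma\in\mathcal U}x'_\Gamma$. Expanding $\langle a,\psi\rangle$ in each of the two decompositions gives
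\begin{equation}
\|a\|^2\le\|a\|\big(\|a'\|+\Delta+\Delta'\big)+6\cdot4^n\eta ,
\end{equation}
and so $\|a\|\le\|a'\|+\Delta+\Delta'+2^n\sqrt{6\eta}$. Up to errors of order $\Delta+\Delta'+4^n\eta$, the numbers $\|a\|^2$ and $\|a'\|^2$ are the two probabilities of $\mathcal U$. Entanglement wedge nesting therefore survives, up to these errors, as stochastic domination.

\section{Discussion}\label{sec:discussion}

\subsubsection*{Complementary recovery}

When the min-EW and max-EW differ, there can be a large region that neither $B$ nor $\bar B$ reconstructs reliably. Our results show that, for generic areas, this failure is classical. Each probe reaches one of the two sides, and both sides can find out which. The only uncertainty is in the outcome of that measurement, and its distribution is fixed by the bulk state through \eqref{eq:prescription}.

\subsubsection*{Gravity}

Theorem \ref{thm:bulk} applies to any finite cell decomposition of a time-symmetric slice with regulated matter. Theorem \ref{thm:boundary} is proved for random tensor networks. For non-intersecting fixed-area surfaces, it carries over to gravity to the extent that the replica correspondence used in \cite{AP} does. We have not given an independent path integral derivation. Nor have we treated time-dependent spacetimes, or bulk subregions described by von Neumann algebras.

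\subsubsection*{Other future work}

Equation \eqref{eq:entropy} rests on a continuity bound and is in general only a leading order statement. We have also made no attempt to optimize the powers of $n$ in \eqref{eq:main}. Finally, the deficit can be of order one at a tie. Proposition \ref{prop:exact} still holds there, but we have not described the boundary encoding of the tied part of the state.

\appendix

\section{Two operator estimates}\label{app:operators}

\begin{proof}[Proof of Lemma \ref{lem:LKH}]
We follow the construction of \cite{LKH}. Let $M^*$ be an auxiliary copy of $M$, and define
\begin{equation}
I_1=\sum_i\omega_{YM}^{1/2}\,\omega_Y^{-1/2}\,\ket i_M\ket i_{M^*},\qquad
I_2=\sum_i\omega_{MZ}^{1/2}\,\omega_Z^{-1/2}\,\ket i_M\ket i_{M^*}.
\end{equation}
These map $Y$ to $YMM^*$ and $Z$ to $ZMM^*$. They are contractions, because $I_1^\dagger I_1=\omega_Y^{-1/2}(\tr_M\omega_{YM})\omega_Y^{-1/2}$ is a projector, and likewise for $I_2$.

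Start with a vector on $YMZ$. Apply $I_1$ to $Y$, which creates $M^*$ and a new copy of $M$. Then apply $I_2^\dagger$ to $Z$, $M^*$ and the old copy of $M$. The composite is a contraction on $YMZ$, and it equals
\begin{equation}
C=\sum_i\omega_{YM}^{1/2}\omega_Y^{-1/2}\ket i\bra i\,\omega_Z^{-1/2}\omega_{MZ}^{1/2}
=\omega_{YM}^{1/2}\,\omega_Y^{-1/2}\,\omega_Z^{-1/2}\,\omega_{MZ}^{1/2}.
\end{equation}
Now $\omega_Z$ commutes with $\omega_{YM}$, and $\omega_Y$ commutes with $\omega_{MZ}$. The support of a bipartite operator lies within that of each of its marginals. Hence
\begin{equation}
\omega_{YM}^{1/2}\,\omega_{MZ}^{1/2}=\omega_Z^{1/2}\,C\,\omega_Y^{1/2}.
\end{equation}
Taking the expectation value in $\omega$ and applying Cauchy--Schwarz proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:filter}]
For positive numbers $a$ and $a'$ we have the Fourier integral, standard in modular theory,
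\begin{equation}
\frac{2\sqrt{aa'}}{a+a'}=\int_{-\infty}^\infty\frac{ds}{\cosh\pi s}\,\Big(\frac a{a'}\Big)^{is},
\qquad\int_{-\infty}^\infty\frac{ds}{\cosh\pi s}=1 .
\end{equation}
Applying it to the commuting operators $t\alpha$ and $\beta$, we can write
\begin{equation}
P_t\,\alpha^\kappa\omega=\frac{\sqrt t}2\,\alpha^{\kappa+1/2}w,\qquad
w=\int\frac{ds}{\cosh\pi s}\,(t\alpha)^{is}\beta^{-is}\,\beta^{-1/2}\omega .
\end{equation}
The marginal of $\beta^{-1/2}\omega$ on $Z$ is a projector. As a matrix across the cut $YM|Z$, this vector therefore has operator norm at most $1$. The imaginary powers act on opposite sides of that cut, so $w$ is an average of matrices of operator norm at most $1$. Thus $w_{MY}\le1$. By \eqref{eq:factor},
\begin{equation}
\|P_t\,\alpha^\kappa\omega\|_{M|Y}^2\le\frac t4\tr\alpha^{2\kappa+1}=\frac t4\,\|\alpha^\kappa\omega\|^2 .
\end{equation}
The second estimate follows from the scalar inequality $\sqrt{\alpha\beta}/(t\alpha+\beta)\le1/(2\sqrt t)$.
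\end{proof}

\section{One-shot decoupling for pairs of wedges}\label{app:decoupling}

\begin{proof}[Proof of Lemma \ref{lem:decoupling}]
\emph{Step 1: the links supply the areas.} Let $\Lambda$ be nested with $\Gamma$, with $M,Y,Z$ as before but now including their half-edges. An edge between $M$ and $Y$ has $\|\cdot\|^2_{M|Y}\le D_e$. An edge between $M$ and $Z$ has $\|\cdot\|^2_{M|Y}\le1/D_e$. Every other edge has $\|\cdot\|^2_{M|Y}\le1$. The product of these bounds is $D(\Gamma)/D(\Lambda)$, so
\begin{equation}\label{eq:links}
\|\hat u\|_{M|Y}\le N_{\Gamma,\Lambda}(u).
\end{equation}

\emph{Step 2: expansion.} At each cell of $\Gamma\cap\Gamma'$, write $\ket{g_v}\bra{g_v}=1+(\ket{g_v}\bra{g_v}-1)$. This gives
\begin{equation}
W_\Gamma^\dagger W_{\Gamma'}=\sum_{\Lambda\subseteq\Gamma\cap\Gamma'}1_{B\Lambda}\otimes T_\Lambda,
\end{equation}
where
\begin{equation}
T_\Lambda=\bigotimes_{v\in(\Gamma\cap\Gamma')\setminus\Lambda}\big(\ket{g_v}\bra{g_v}-1\big)
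\otimes\bigotimes_{v\in\Gamma\setminus\Gamma'}\ket{g_v}\otimes\bigotimes_{v\in\Gamma'\setminus\Gamma}\bra{g_v}.
\end{equation}
By Wick's theorem and independence, the matrix entries of $T_\Lambda$ are orthonormal random variables. The term with $\Lambda=\Gamma=\Gamma'$, if it is present, is the one subtracted in the lemma. In every other term, $\Lambda$ is a proper subset of $\Gamma$ or of $\Gamma'$. After taking an adjoint if necessary, we may assume $\Lambda\subsetneq\Gamma$.

\emph{Step 3: one term.} Let $u$ approximate $x$ as in \eqref{eq:sharp}, for this $\Lambda$. By \eqref{eq:links} and \eqref{eq:factor}, we can write $\hat u=\sigma^{1/2}w$, where $\sigma$ acts on $\bar B\bar\Gamma$, $\tr\sigma\le\eta^2$ and $w_{B\Lambda}\le1$. Let $\mathsf w$ be the matrix of $w$ across the cut $\Gamma$. H\"older's inequality gives
\begin{equation}
\big\|[u]_\Gamma^\dagger(1\otimes T_\Lambda)[x']_{\Gamma'}\big\|_1\le\eta\,\big\|\mathsf w^\dagger(1\otimes T_\Lambda)[x']_{\Gamma'}\big\|_2 .
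\end{equation}
Expand $\mathsf w=\sum_i\mathsf w_i\otimes\ket i$ and $[x']_{\Gamma'}=\sum_l\mathsf x_l\otimes\ket l$ in bases of $\cV_{\Gamma\setminus\Lambda}$ and $\cV_{\Gamma'\setminus\Lambda}$. Orthonormality of the entries of $T_\Lambda$ gives
\begin{equation}
\E\big\|\mathsf w^\dagger(1\otimes T_\Lambda)[x']_{\Gamma'}\big\|_2^2=\sum_{i,l}\|\mathsf w_i^\dagger\mathsf x_l\|_2^2=\tr\big(w_{B\Lambda}\,\hat x'_{B\Lambda}\big)\le1 .
\end{equation}
So $u$ contributes at most $\eta$ to the mean trace norm.

For the remainder $x-u$, expand $1\otimes T_\Lambda$ back into $2^{|\Gamma\cap\Gamma'|-|\Lambda|}$ terms of the form $\pm W_{\Gamma\setminus\Lambda'}^\dagger W_{\Gamma'\setminus\Lambda'}$, with $\Lambda\subseteq\Lambda'\subseteq\Gamma\cap\Gamma'$. Each of these $W$'s is an isometry on average. By H\"older and Cauchy--Schwarz, each term contributes at most $\|x-u\|\,\|x'\|\le\eta$.

Summing over $\Lambda$, the total is at most
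\begin{equation}
\sum_{\Lambda\subseteq\Gamma\cap\Gamma'}\big(1+2^{|\Gamma\cap\Gamma'|-|\Lambda|}\big)\eta\le(2^n+3^n)\eta\le\gamma .
\end{equation}
The definition of sharpness is symmetric between $B$ and $\bar B$, which gives the last statement of the lemma.
\end{proof}

\begin{thebibliography}{99}
\bibitem{EW} N.~Engelhardt and A.~C.~Wall, \emph{Quantum extremal surfaces: holographic entanglement entropy beyond the classical regime}, arXiv:1408.3203.
\bibitem{AP} C.~Akers and G.~Penington, \emph{Leading order corrections to the quantum extremal surface prescription}, arXiv:2008.03319.
\bibitem{Collins} B.~Collins, \emph{The failure of simultaneous quantum typicality}, arXiv:2609.25726.
\bibitem{Wang} J.~Wang, \emph{The refined quantum extremal surface prescription from the asymptotic equipartition property}, arXiv:2105.05892.
\bibitem{ALPW} C.~Akers, A.~Levine, G.~Penington and E.~Wildenhain, \emph{One-shot holography}, arXiv:2307.13032.
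\bibitem{AP2} C.~Akers and G.~Penington, \emph{Quantum minimal surfaces from quantum error correction}, arXiv:2109.14618.
\bibitem{CLPWW} N.~Cheng, C.~Lancien, G.~Penington, M.~Walter and F.~Witteveen, \emph{Random tensor networks with nontrivial links}, arXiv:2206.10482.
\bibitem{MWW} D.~Marolf, S.~Wang and Z.~Wang, \emph{Probing phase transitions of holographic entanglement entropy with fixed area states}, arXiv:2006.10089.
\bibitem{DW} X.~Dong and H.~Wang, \emph{Enhanced corrections near holographic entanglement transitions: a chaotic case study}, arXiv:2006.10051.
\bibitem{PR} G.~Penington and P.~Rath, \emph{The diagonal approximation for holographic R\'enyi entropies}, arXiv:2412.03670.
\bibitem{ADS} A.~Almheiri, X.~Dong and B.~Swingle, \emph{Linearity of holographic entanglement entropy}, arXiv:1606.04537.
\bibitem{KFR} J.~Kudler-Flam and P.~Rath, \emph{Large and small corrections to the JLMS formula from replica wormholes}, arXiv:2203.11954.
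\bibitem{KRR} S.~Kaya, P.~Rath and K.~Ritchie, \emph{Hollow-grams: generalized entanglement wedges from the gravitational path integral}, arXiv:2506.10064.
\bibitem{Harlow} D.~Harlow, \emph{The Ryu--Takayanagi formula from quantum error correction}, arXiv:1607.03901.
\bibitem{LKH} T.-C.~Lin, I.~H.~Kim and M.-H.~Hsieh, \emph{A new operator extension of strong subadditivity of quantum entropy}, arXiv:2211.13372.
\bibitem{MVV} K.~Mulmuley, U.~V.~Vazirani and V.~V.~Vazirani, \emph{Matching is as easy as matrix inversion}, Combinatorica \textbf{7} (1987) 105.
\bibitem{HP} U.~Haagerup and G.~Pisier, \emph{Bounded linear operators between $C^*$-algebras}, Duke Math.\ J.\ \textbf{71} (1993) 889.
\bibitem{CW} P.~Colomer and A.~Winter, \emph{Decoupling by local random unitaries without simultaneous smoothing, and applications to multi-user quantum information tasks}, arXiv:2304.12114.
\bibitem{KRS} R.~K\"onig, R.~Renner and C.~Schaffner, \emph{The operational meaning of min- and max-entropy}, arXiv:0807.1338.
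\bibitem{HNQTWY} P.~Hayden, S.~Nezami, X.-L.~Qi, N.~Thomas, M.~Walter and Z.~Yang, \emph{Holographic duality from random tensor networks}, arXiv:1601.01694.
\bibitem{Uhlmann} A.~Uhlmann, \emph{The ``transition probability'' in the state space of a $*$-algebra}, Rep.\ Math.\ Phys.\ \textbf{9} (1976) 273.
\bibitem{PS} R.~T.~Powers and E.~St{\o}rmer, \emph{Free states of the canonical anticommutation relations}, Commun.\ Math.\ Phys.\ \textbf{16} (1970) 1.
\bibitem{Audenaert} K.~M.~R.~Audenaert, \emph{A sharp continuity estimate for the von Neumann entropy}, J.\ Phys.\ A \textbf{40} (2007) 8127.
\end{thebibliography}

\end{document}
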